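\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{On the shortest time for the nonadiabatic\\ conditional geometric phase with NMR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

It has been known since 2002 that the dynamical phase can be removed from the nonadiabatic conditional phase shift. Here we determine exactly how much time its removal must cost. The original sequence of Wang and Matsumoto~\cite{wang} left a dynamical phase behind. According to Wang's Reply~\cite{reply} to the Comment of Cen, Li and Yan~\cite{cen}, this was first noticed by Munro, Spiller and Nazir. The corrected scheme~\cite{ewang,ext} drives only the target spin, along cones on which the dynamical phase vanishes at every instant for both states of the control spin. Only the Aharonov--Anandan phase~\cite{aa} remains. For a coupling $\frac J2\sigma_z\sigma_z$, the cone and the two preparation steps of the C-NOT gate in Ref.~\cite{ext} add up to $JT=\pi\sqrt7/4+\arcsin(\sqrt7/4)\approx2.80$, while an ordinary gate needs $JT=\pi/2$. We find the optimum over all driving fields and for every conditional phase. For the C-NOT gate it is $JT\approx2.13$.

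Several other schemes are close to this one. The experiment of Du {\it et al.}~\cite{du} takes $JT=\pi$ for every phase. Zhu and Wang~\cite{zhu} cancel the dynamical phase between different loops, and other two-qubit gates with zero total dynamical phase are given in Refs.~\cite{ichi,gung}. The single-loop gate of Zhang {\it et al.}~\cite{zhang} takes $JT=\pi/2$, but its transported state is cyclic for only one state of the control spin, unless line-selective pulses are added. The known lower bounds are of two kinds. The first ignores the dynamical phase: with arbitrarily fast one-spin operations, a gate locally equivalent to $e^{i\gamma\sigma_z\sigma_z/2}$, $0\le\gamma\le\pi/2$, has minimum time $\gamma/J$~\cite{kbg,vhc}. The second, the isoholonomic inequality~\cite{mont,sonn}, bounds the length of the path, so it does not limit the time when the field may be arbitrarily strong. Dynamical and geometric phases can be traded for each other when the control is unrestricted~\cite{colm}; see Ref.~\cite{xue} for a recent review. We know of no earlier proof that a geometric two-spin gate must be slower than an ordinary one at every field strength.

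We use the model of Ref.~\cite{ext}. Spin $a$ is the target and spin $b$ is the control. In the rotating frame, to which all dynamical phases refer,
\begin{equation}
H=\tfrac12\bm B(t)\cdot\bm\sigma_a+\tfrac J2\sigma_{za}\sigma_{zb},\qquad J>0 .
\end{equation}
The field $\bm B$ is any integrable vector function, including a vertical component. We also allow finitely many hard pulses, which are rotations of spin $a$ that take no time. When spin $b$ is up or down, spin $a$ sees $H_\pm=\frac12(\bm B\pm J\bm z)\cdot\bm\sigma$. Let $\psi_\pm(t)$ be its states in these two branches, starting from a common state $\psi_0$, and let $\bm n_\pm$ be their Bloch vectors.

A {\it conditional phase gate} of duration $T$ satisfies $\psi_\pm(T)=e^{i\Gamma_\pm}\psi_0$. Its conditional phase is $\gamma=\Gamma_+-\Gamma_-$ modulo $2\pi$. A $\pi$ rotation of the whole protocol about $\bm x$ exchanges the branches, and $\gamma=0,\pi$ give product gates, so we take $0<\gamma<\pi$. The C-NOT gate corresponds to $\gamma=\pi/2$. We call the gate {\it dynamical phase free} (DPF) if
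\begin{equation}\label{dpf}
E_\pm\equiv\tfrac12(\bm B\pm J\bm z)\cdot\bm n_\pm=0
\end{equation}
almost everywhere, and the axis of each hard pulse is perpendicular to both $\bm n_\pm$. The states orthogonal to $\psi_\pm$ have energies $-E_\pm$, so all four basis states are then parallel transported.

\medskip\noindent{\bf Theorem 1.} {\it For $1/\sqrt2<\mu<1$, let $r(s)$ and $\lambda(s)$ solve
\begin{equation}\label{ivp}
rr''=r'^2+\frac{2\mu^2}{\lambda^2r^2}-1,\qquad(\lambda r^2)''=2\lambda,
\end{equation}
with $r(0)=\lambda(0)=1$ and $r'(0)=\lambda'(0)=0$. Then $r'$ has a first positive zero $\tau$. Put
\begin{equation}\label{main}
\gamma=2\mu\int_0^\tau\frac{ds}{\lambda r^2},\qquad JT_*=\frac{2\tau}{r(\tau)} .
\end{equation}
Each $\gamma\in(0,\pi)$ arises from exactly one $\mu$, and $T_*$ is the infimum of the durations of all DPF gates with conditional phase $\gamma$. Moreover $JT_*>\gamma$, and}
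\begin{equation}\label{num}
2\sqrt2\,\sin\frac\gamma2\le JT_*(\gamma)\le\sqrt2\,\gamma,\qquad 2.130<JT_*(\pi/2)<2.133 .
\end{equation}

Thus the best DPF gate is slower than the best ordinary gate by a factor that tends to $\sqrt2$ for small phases and is about $1.36$ for the C-NOT gate. The limit can be approached with finite fields and with the coupling always on.

\medskip\noindent{\bf Theorem 2.} {\it Let $T_\Omega$ be the same infimum for DPF gates with $|\bm B|\le\Omega$ and no hard pulses. There are positive constants $c_0,c_1,c_2$, depending only on $\gamma$, such that for $\Omega\ge c_0J$
\begin{equation}
c_1/\Omega\le T_\Omega-T_*\le c_2/\Omega .
\end{equation}
The upper bound is achieved by a gate exactly equal to $\pm e^{i\gamma\sigma_{xa}\sigma_{zb}/2}$.}

\medskip
The extra time arises only when the instantaneous condition is combined with driving one spin.

\medskip\noindent{\bf Theorem 3.} {\it Let $0<\gamma\le\pi/2$ and allow hard pulses. The infimum of the duration falls to $\gamma/J$ in each of the following cases.

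(a) Only the total dynamical phase of each basis state is required to vanish.

(b) The dynamical phase of each of the four basis states must vanish at every instant, but fields and hard pulses may act on both spins.}

\medskip
From now on we set $J=1$. The proofs of Theorems 1 and 2 rest on an identity for the overlap $w=\langle\psi_-|\psi_+\rangle$, which runs from $1$ to $e^{i\gamma}$. Write $z_\pm=\bm z\cdot\bm n_\pm$. Since $\dot w=-i\langle\psi_-|\sigma_z|\psi_+\rangle$, traces of Pauli matrices give
\begin{equation}\label{bloch}
|w|^2=\frac{1+\bm n_+\!\cdot\bm n_-}2,\quad
|\dot w|^2=\frac{1+2z_+z_--\bm n_+\!\cdot\bm n_-}2,\quad
{\rm Im}(\bar w\dot w)=-\frac{z_++z_-}2 .
\end{equation}
The Bloch equations $\dot{\bm n}_\pm=(\bm B\pm\bm z)\times\bm n_\pm$ give
\begin{equation}\label{first}
\frac{d}{dt}|w|^2=\bm z\cdot(\bm n_+\times\bm n_-),
\end{equation}
\[
\frac d{dt}(\bm n_+\times\bm n_-)=2(E_-+z_-)\bm n_+-2(E_+-z_+)\bm n_--2(\bm n_+\!\cdot\bm n_-)\bm z .
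\]
Combining these, we obtain
\begin{equation}\label{key}
4|\dot w|^2-\frac{d^2}{dt^2}|w|^2=2+2(z_-E_+-z_+E_-).
\end{equation}
For a DPF gate the right side is $2$, whatever the field. A hard pulse does not change $w$. A DPF hard pulse does not change $\bm n_+\times\bm n_-$ either, because this vector is zero or parallel to the pulse axis. So the derivative (\ref{first}) is absolutely continuous, and it vanishes at $t=0$ and $t=T$.

Now put $t=T(1+\xi)/2$ and multiply $w$ by $e^{-i\gamma/2}$. Call a Lipschitz function $w(\xi)$ on $[-1,1]$ {\it admissible} if $w(\pm1)=e^{\pm i\gamma/2}$ and $(|w|^2)'$ is absolutely continuous and zero at $\pm1$. We have shown that every DPF gate gives an admissible function with
\begin{equation}\label{F}
F[w]\equiv4|w'|^2-(|w|^2)''=T^2/2 .
\end{equation}
We first minimize $T$ subject to Eq.~(\ref{F}) alone. Afterwards we show that the spins can follow the minimizer.

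\medskip\noindent{\bf Lemma 1.} {\it In Eq.~(\ref{ivp}) put $u=\mu/(\lambda r)$ and $\delta=1-r'^2-u^2$. The zero $\tau$ exists, $r''(\tau)<0$, and $r,\lambda,\delta$ are positive on $[-\tau,\tau]$. The phase $\gamma$ in Eq.~(\ref{main}) takes every value in $(0,\pi)$.}

{\it Proof.} The solution is even in $s$. Equation (\ref{ivp}) is equivalent to
\begin{equation}\label{ivp2}
rr''=u^2-\delta,\qquad(r^4\lambda')'=4\lambda r^2\delta ,
\end{equation}
and it implies
\begin{equation}\label{delta}
(\delta/r^2)'=2u^2\lambda'/(\lambda r^2).
\end{equation}
Since $\delta(0)=1-\mu^2>0$, both $r^4\lambda'$ and $\delta/r^2$ increase for $s>0$. Hence $\lambda'>0$ and $\delta\ge(1-\mu^2)r^2$.

We have $r''(0)=2\mu^2-1>0$. Let $(0,\tau)$ be the maximal interval on which $r'>0$. There $1\le r\le(1-\mu^2)^{-1/2}$ and $r'\le1$, and $\lambda$ obeys a linear equation with bounded coefficients. So the solution cannot blow up. On this interval $u$ decreases and $\delta$ increases, so $rr''$ is strictly decreasing. If $\tau$ were infinite, Eq.~(\ref{ivp2}) would give $\lambda\to\infty$ and $u\to0$. Then $r''$ would eventually stay below a negative constant, contradicting $r'>0$. Thus $\tau$ is finite and $r'(\tau)=0$. Also $r''(\tau)<0$, since otherwise $r''$ would be positive throughout $[0,\tau)$. Both zeros of $r'$ are simple, so $\tau$ and $\gamma$ are continuous in $\mu$.

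At $\mu=1/\sqrt2$ we have $\lambda=1+s^2+O(s^4)$ and $rr''=-2s^2+O(s^4)$, so $r'<0$ for small $s>0$. By continuous dependence, $\tau\to0$ as $\mu\downarrow1/\sqrt2$, and $\gamma\le2\tau\to0$. At $\mu=1$ the solution is $\lambda=1$, $r=\sqrt{1+s^2}$, which has $r''>0$. Hence, as $\mu\uparrow1$, we get $\tau\to\infty$ and $\liminf\gamma\ge2\int_0^\infty ds/(1+s^2)=\pi$. $\square$

\medskip
Fix a value of $\mu$ that gives the required $\gamma\in(0,\pi)$, and let $T_*$ be the number in Eq.~(\ref{main}). Define
\[
\varphi(s)=\int_0^s\frac ur\,ds,\qquad
w_*(\xi)=\frac{r(\tau\xi)}{r(\tau)}\,e^{i\varphi(\tau\xi)},\qquad\Lambda(\xi)=\lambda(\tau\xi).
\]
The function $w_*$ is admissible, and the first equation in (\ref{ivp}) says that $F[w_*]=T_*^2/2$. Also
\begin{equation}\label{lin}
4(\Lambda w_*')'+\Lambda''w_*=0 .
\end{equation}
Indeed, the angular part of Eq.~(\ref{lin}) is $(\lambda r^2\varphi')'=0$, and its radial part is $r^2\lambda''+4rr'\lambda'=4\lambda(u^2-rr'')$, which follows from Eq.~(\ref{ivp2}). Since $|\varphi|\le\gamma/2<\pi/2$, the function $x={\rm Re}\,w_*$ is a positive solution of Eq.~(\ref{lin}). This allows Jacobi's classical factorization of a quadratic functional, which gives a global comparison.

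\medskip\noindent{\bf Lemma 2.} {\it For every admissible $w$, with $g=(w-w_*)/x$,}
\begin{equation}\label{comp}
\int_{-1}^1\Lambda\Big(F[w]-\frac{T_*^2}2\Big)d\xi=4\int_{-1}^1\Lambda x^2|g'|^2d\xi .
\end{equation}

{\it Proof.} Integration by parts gives
\begin{equation}\label{Q}
\int\Lambda F[w]=\int\big(4\Lambda|w'|^2+\Lambda'(|w|^2)'\big),
\end{equation}
which is quadratic in $w$. Insert $w=w_*+xg$, where $g(\pm1)=0$. The cross term vanishes by Eq.~(\ref{lin}). So the left side of Eq.~(\ref{comp}) equals $\int(4\Lambda|(xg)'|^2-\Lambda''x^2|g|^2)$. By Eq.~(\ref{lin}) for $x$, this integrand is $4\Lambda x^2|g'|^2+(4\Lambda xx'|g|^2)'$, and the last term integrates to zero. $\square$

\medskip
Equations (\ref{F}) and (\ref{comp}) show that every DPF gate has $T\ge T_*$. They also show that $\mu$ is unique. If two values gave the same $\gamma$, we could apply Lemma 2 in both directions. The two values of $T_*$ would agree, then the two functions $w_*$ would agree, and $\mu=2|w_*'(0)|/T_*$.

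The spins obey one more restriction, which we have not yet used. Write $w=e^{i\varphi}\cos\alpha$, so that $2\alpha$ is the angle between $\bm n_+$ and $\bm n_-$. The quantities $\dot\alpha$ and $\dot\varphi\cos\alpha$ are, up to sign, two components of the unit vector $\bm z$ in a moving frame; see Eq.~(\ref{z}) below. We must check that the sum of their squares stays below $1$ on the minimizer.

Rescale $t=s/r(\tau)$ and $r\to r/r(\tau)$, keeping the values of $u,\lambda,\delta$. Equations (\ref{ivp2}) and (\ref{delta}) keep their form, and $\lambda ru$ is still constant. The minimizer now occupies $|t|\le t_*=T_*/2$, with $r=\cos\alpha$, $u=r\dot\varphi$ and $r(\pm t_*)=1$.

\medskip\noindent{\bf Lemma 3.} {\it On the minimizer, $\dot\alpha^2+u^2<1$ for $|t|<t_*$.}

{\it Proof.} Put $M=r^{-2}-1$, which is positive for $|t|<t_*$, and
\[
G=M(1-u^2-\dot\alpha^2)=\delta/r^2-1+u^2=M\delta-\dot r^2 .
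\]
Then $G$ is even, $G(0)>0$ and $G(t_*)=0$. With $\ell=\dot\lambda/\lambda$ and $k=\dot r/r$, Eqs.~(\ref{ivp2}) and (\ref{delta}) give
\begin{gather*}
\dot G=2u^2(M\ell-k),\qquad\dot M=-2k(1+M),\\
\dot\ell=4\delta/r^2-4k\ell-\ell^2,\qquad\dot k=(u^2-\delta)/r^2-k^2 .
\end{gather*}
If the lemma fails, $G$ has a minimum in $(0,t_*)$ with $G\le0$. At that point $\ell=k/M$ and $\dot r^2\ge M\delta$. Therefore
\[
\frac{r^2\ddot G}{2u^2}=(4M+1)\delta-u^2-\Big(5+\frac3M\Big)\dot r^2\le-(M+2)\delta-u^2<0,
\]
which is impossible at a minimum. $\square$

\medskip
By Lemma 3, the point $(w_*,\sin\alpha)$ moves on the unit sphere with speed less than $1$. Its end points are a distance $\gamma$ apart, so $T_*>\gamma$. The next lemma gives the field that produces a prescribed motion.

\medskip\noindent{\bf Lemma 4.} {\it Let $\chi(t)$ be continuous and piecewise smooth. Suppose that $0<\alpha<\pi/2$, $|\dot\alpha|<1$ and
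\begin{equation}\label{alpha}
\ddot\alpha=-K\rho^2\cos2\chi,\qquad K=\frac1{\sin\alpha\cos\alpha},\quad\rho=\sqrt{1-\dot\alpha^2}.
\end{equation}
Put $u=\rho\cos\chi$, $v=\rho\sin\chi$ and $B_\nu=\dot\chi+K\dot\alpha\sin2\chi$. Let a right-handed orthonormal frame $(\bm m,\bm e,\bm\nu)$ rotate with angular velocity $\bm\omega=-Kv\bm m+Ku\bm e+B_\nu\bm\nu$, and suppose that
\begin{equation}\label{z}
\bm z=-u\bm m+v\bm e+\dot\alpha\bm\nu
\end{equation}
at one time. Then Eq.~(\ref{z}) holds at all times. In the field
\begin{equation}\label{B}
\bm B=-v\tan\alpha\,\bm m+u\cot\alpha\,\bm e+B_\nu\bm\nu ,
\end{equation}
the vectors $\bm n_\pm=\cos\alpha\,\bm m\pm\sin\alpha\,\bm e$ solve the Bloch equations, with $E_\pm=0$ and $\dot\varphi=u/\cos\alpha$.}

{\it Proof.} Equation (\ref{alpha}) gives $\dot\rho=K\rho\dot\alpha\cos2\chi$, and hence
\begin{equation}\label{uv}
\dot u=-B_\nu v+Ku\dot\alpha,\qquad\dot v=B_\nu u-Kv\dot\alpha,\qquad\ddot\alpha=K(v^2-u^2).
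\end{equation}
These three equations say that the right side of Eq.~(\ref{z}) is constant. Next, $\dot{\bm n}_\pm=(\bm\omega\pm\dot\alpha\bm\nu)\times\bm n_\pm$, while
\[
\bm B\pm\bm z=\bm\omega\pm\dot\alpha\bm\nu+\Big(\frac v{\sin\alpha}\mp\frac u{\cos\alpha}\Big)\bm n_\pm .
\]
This gives the Bloch equations. Equations (\ref{z}) and (\ref{B}) give $(\bm B\pm\bm z)\cdot\bm n_\pm=0$, and Eq.~(\ref{bloch}) gives $\dot\varphi$. $\square$

\medskip
The cones of Ref.~\cite{ext} are solutions of Eq.~(\ref{alpha}) with constant $\alpha$ and $\cos2\chi=0$. We shall need the solutions with $\chi=0$. For these, Eq.~(\ref{uv}) gives $u=C\tan\alpha$ with constant $C$. The vector $\bm e$ is fixed and horizontal, and $\bm B=C\bm e$ is constant. Such an arc extends regularly to $\alpha=0$, where $\bm n_+=\bm n_-$ is horizontal.

We shall also need a DPF $\pi$ pulse. Let both branches be, up to phases, in a state $\psi$ with horizontal Bloch vector $\bm n$. Apply $\bm B=C\,\bm z\times\bm n$ for the time $\pi/\sqrt{1+C^2}$. Both Bloch vectors move along great circles with $E_\pm=0$, and
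\begin{equation}\label{pi}
\psi\ \longmapsto\ -\frac{C\pm i}{\sqrt{1+C^2}}\,\sigma_z\psi .
\end{equation}
With $C=\cot(\eta/2)$, this pulse adds $\eta$ to the conditional phase in the time $\pi|\sin(\eta/2)|$.

\medskip
{\it Proof of Theorem 2.} For the upper bound we follow the minimizer, modifying it near its ends and its midpoint. By Lemma 3 we can define $\chi\in(0,\pi/2)$ on it by $\cos\chi=u/\rho$. The first equation in (\ref{ivp2}) is then Eq.~(\ref{alpha}). By Lemma 1, the analytic function $1-r$ has a zero of order exactly two at $-t_*$. Hence $\alpha$ is smooth on $[-t_*,0]$, and $\dot\alpha(-t_*)^2=1-2u(t_*)^2$ lies in $(0,1)$. So $\chi$ is smooth there too, with $\chi(-t_*)=\pi/4$. At the midpoint, $\dot\alpha(0)=0$ and $\ddot\alpha(0)<0$.

Keep the minimizer on $[-t_*+\epsilon,-\epsilon]$, with $\epsilon$ small. Extend it on both sides by solving Eq.~(\ref{alpha}) as follows. Here $\theta>0$ is a small constant, independent of $\epsilon$.

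(i) Going backwards from $-t_*+\epsilon$, lower $\chi$ linearly to zero in the time $\theta\epsilon$. Since $\alpha$ starts at order $\epsilon$ and $|\ddot\alpha|\le K$, the change of $\dot\alpha$ is $O(\theta)$. So $\alpha$ stays of order $\epsilon$, and $\dot\alpha$ stays in a compact subinterval of $(0,1)$. Continue backwards with $\chi=0$. On this arc $C=O(1/\epsilon)$ and $\dot\alpha^2=1-C^2\tan^2\alpha$, so $\alpha=0$ is reached in a time $O(\epsilon)$. The gate starts there, with $\bm\nu=\bm z$ and $\bm n_\pm=\bm m=\bm x$.

(ii) Going forwards from $-\epsilon$, where $\dot\alpha$ is positive and of order $\epsilon$, lower $\chi$ linearly to zero in the time $\theta\epsilon$. Here $\ddot\alpha$ is bounded, so $\dot\alpha$ stays positive. Continue with $\chi=0$. Then $\ddot\alpha\le-1$, so $\dot\alpha=0$ is reached in a time $O(\epsilon)$. At this moment $\bm m=-\bm z$.

By Lemma 4, this first half is DPF and has $|\bm B|=O(1/\epsilon)$. It lasts $t_*+O(\epsilon)$, and it advances $\varphi$ by $\gamma/2+O(\epsilon)$ because $\dot\varphi$ is bounded.

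Take its end as the new origin of time. Since $\bm m=-\bm z$ there, we have $\psi_\pm(0)=e^{\pm i\beta}\sigma_z\psi_\mp(0)$ for some real $\beta$. For the second half use $\bm B(t)=(B_x,B_y,-B_z)(-t)$. Then $H_\pm(t)=-\sigma_zH_\mp(-t)\sigma_z$, so
\[
\psi_\pm(t)=e^{\pm i\beta}\sigma_z\psi_\mp(-t),\qquad w(t)=e^{2i\beta}\,\overline{w(-t)} .
\]
The second half is therefore DPF and advances $\varphi$ by the same amount as the first. It ends in the states $e^{\pm i\beta}\sigma_z\psi_0$.

The missing conditional phase $\Delta$ is $O(\epsilon)$. Supply it with three pulses (\ref{pi}). For $\Delta\ge0$ take $\eta=\Delta+2\epsilon,-\epsilon,-\epsilon$, and for $\Delta<0$ take $\eta=\Delta-2\epsilon,\epsilon,\epsilon$. These pulses need a time $O(\epsilon)$ and a field $O(1/\epsilon)$. Altogether $\sigma_z$ has acted four times, so both branches return to $\psi_0$. Their phase factors are complex conjugates with ratio $e^{i\gamma}$. The gate is thus exactly $\pm e^{i\gamma\sigma_{xa}\sigma_{zb}/2}$. Choosing $\epsilon$ proportional to $1/\Omega$ proves the upper bound.

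For the lower bound we may assume $T\le2T_*$. Measure $t$ from the start of the gate. The Bloch equations give $|\bm n_+-\bm n_-|\le2t$, and $E_+=E_-$ gives $z_++z_-=-\bm B\cdot(\bm n_+-\bm n_-)$. So Eq.~(\ref{bloch}) yields, in the variable $\xi$,
\[
|{\rm Im}(\bar ww')|\le\Omega T^2(1+\xi)/4 .
\]
On the other hand, ${\rm Im}(\bar w_*w_*')$ is bounded below by a positive constant. Since $|w'|\le T/2$, we have $g=O(1+\xi)$, and therefore
\[
{\rm Im}(\bar ww')-{\rm Im}(\bar w_*w_*')={\rm Im}(\bar wxg')+O(1+\xi).
\]
It follows that $|g'|$ exceeds a positive constant almost everywhere on an interval of length proportional to $1/\Omega$. Equations (\ref{F}) and (\ref{comp}) now give $T^2-T_*^2\ge{\rm const}/\Omega$. $\square$

\medskip
{\it Proof of Theorem 1.} Lemmas 1 and 2 and the construction above show that $T_*$ is the infimum. Only the estimates (\ref{num}) remain.

By Lemma 2, $T_*^2\le2\max F[w]$ for every smooth admissible $w$. The choice $w=e^{i\gamma\xi/2}$ gives $T_*\le\sqrt2\gamma$. For $\gamma=\pi/2$ take $w=(p+iq)/\sqrt2$ with
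\[
p=1.213-0.22\,\xi^2+0.007\,\xi^4,\qquad q=1.319\,\xi-0.344\,\xi^3+0.025\,\xi^5 .
\]
This is admissible, because $p(1)=q(1)=1$ and $p'(1)+q'(1)=0$. With $y=\xi^2$ we have exactly
\begin{align*}
F[w]&=p'^2-pp''+q'^2-qq''\\
&=2.273481-0.005092\,y+0.022178\,y^2-0.034204\,y^3+0.003125\,y^4\\
&\le2.273481-y\,(0.005092-0.022178\,y+0.031079\,y^2).
\end{align*}
The last quadratic has negative discriminant. Hence $T_*^2\le4.546962<2.133^2$.

For the lower estimates, apply Eq.~(\ref{Q}) to $w_*$ with the weight $e^{\kappa^2\xi^2/2}$ in place of $\Lambda$. In terms of $f=e^{\kappa^2\xi^2/4}w_*$, it reads
\[
\frac{T_*^2}2\int_{-1}^1e^{\kappa^2\xi^2/2}d\xi=\int_{-1}^1\big(4|f'|^2+\kappa^2|f|^2\big)d\xi-2\kappa^2e^{\kappa^2/2}.
\]
For given end values, the integral on the right is smallest when $4f''=\kappa^2f$. Evaluating it gives, for every $\kappa>0$,
\begin{equation}
T_*^2\ge\frac{4\kappa(\cosh\kappa-\cos\gamma)/\sinh\kappa-2\kappa^2}{\int_0^1e^{-\kappa^2(1-\xi^2)/2}\,d\xi}.
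\end{equation}
The limit $\kappa\to0$ is $T_*^2\ge8\sin^2(\gamma/2)$. For $\gamma=\pi/2$ take $\kappa^2=1.4$. Truncating two alternating series gives
\begin{gather*}
\kappa\coth\kappa\ge1+\frac{\kappa^2}3-\frac{\kappa^4}{45}+\frac{2\kappa^6}{945}-\frac{\kappa^8}{4725}>1.4281,\\
\int_0^1e^{-\kappa^2(1-\xi^2)/2}d\xi\le\sum_{n=0}^6\frac{(-\kappa^2)^n}{(2n+1)!!}<0.6415 .
\end{gather*}
Hence $T_*^2>2.9124/0.6415>2.130^2$. $\square$

\medskip
The speed limit is stable under small violations of Eq.~(\ref{dpf}). For any conditional phase gate without hard pulses, put $\Phi=\int(|E_+|+|E_-|)dt$. Inserting the full identity (\ref{key}) into Lemma 2 gives
\begin{equation}
T^2+\frac{2\max\Lambda}{\int_{-1}^1\Lambda\,d\xi}\,T\Phi\ge T_*^2 .
\end{equation}
So a gate that is appreciably faster than $T_*$ must gather an appreciable dynamical phase on the way, even if that phase cancels in the end.

\medskip
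{\it Proof of Theorem 3.} In both cases $T\ge\gamma$ by Refs.~\cite{kbg,vhc}. We construct gates that approach this value.

(a) Start with spin $a$ down and let it evolve freely for the time $\gamma-2\eta$, where $\eta>0$ is small. Turn it to the equator with a hard pulse, apply two pulses (\ref{pi}) of phase $\eta$, and turn it back. The conditional phase is $\gamma$ and the duration is $\gamma+O(\eta)$. Halfway through the first pulse (\ref{pi}), the vectors $\bm n_\pm$ are linearly independent. Insert there a hard pulse of angle $4\pi N$ about a unit vector $\bm k$. It acts as the identity, but adds the dynamical phases $-2\pi N\bm k\cdot\bm n_\pm$. For a large integer $N$, we can choose $\bm k$ so that both total dynamical phases vanish.

(b) Write $X,Y,Z$ for the Pauli matrices and use the computational basis. Now $H=h+Z_aZ_b/2$, where $h$ lies in the six-dimensional space of traceless one-spin terms. If $U$ is the propagator, the DPF condition is
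\begin{equation}\label{three}
{\rm tr}\,(HUSU^\dagger)=0\qquad\text{for }S=Z_a,\ Z_b,\ Z_aZ_b .
\end{equation}
Let $L(U)$ be the space of those $h$ that satisfy Eq.~(\ref{three}) by themselves. These generate the DPF hard pulses.

For $k\in SU(2)\otimes SU(2)$ we have $L(kU)=kL(U)k^\dagger$. So successive hard pulses reach $e^{-ih_1}\cdots e^{-ih_n}U$ for any $h_j\in L(U)$. If $iL(U)$ generates the Lie algebra $su(2)\oplus su(2)$, such products give every $kU$~\cite{js}. This holds at $U=1$, and at every product gate. Call $U$ {\it regular} if it holds and, in addition, $\dim L(U)=3$. Regular points form an open set. This set is invariant under left multiplication by $k$ and right multiplication by diagonal unitaries. On it, Eq.~(\ref{three}) for the full $H$ has a solution $h(U)$ that is smooth in $U$.

We first show that small moves can be made exactly. Let
\[
A=\tfrac12\sum_{ij}c_{ij}\sigma_{ia}\sigma_{jb}+\text{one-spin terms}
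\]
be small. We claim that a DPF evolution leads from a regular $U$ to $e^{-iAU_{\phantom{0}}\hspace{-1.1em}}\,U$ in the time $\sum|c_{ij}|+O(\|A\|^2)$, uniformly on compact sets of regular points. For each pair $ij$, apply a $k$ with $k^\dagger Z_aZ_bk={\rm sgn}(c_{ij})\sigma_{ia}\sigma_{jb}$. Evolve for the time $|c_{ij}|$ with the field $h(U(t))$, and apply $k^\dagger$. Use hard pulses to cancel the first-order effect of this field, and finally to supply the one-spin terms of $A$. The result is $e^{-iP(A)}U$, where $P$ is continuous and $P(A)=A+O(\|A\|^2)$. The map $A'\mapsto A+A'-P(A')$ sends the ball $\|A'\|\le2\|A\|$ into itself. By Brouwer's theorem, $P(A')=A$ for some $A'=A+O(\|A\|^2)$. This proves the claim.

Next we reach a regular point in a short time. Fix a small $\alpha>0$, and write $c=\cos\alpha$, $s=\sin\alpha$. Turn spin $a$ from $\bm z$ to $-\bm y$ with a hard pulse about $\bm x$. Apply $\bm B=-\cot\alpha\,\bm x$ for the time $\pi s/2$. This is half of a pulse (\ref{pi}), and it gives $\bm n_\pm=c\bm z\pm s\bm x$. The propagator is then $e^{-i\alpha Y_aZ_b/2}D_0$ with $D_0$ diagonal, and the three operators $USU^\dagger$ commute with $Z_b$. Hence the hard pulse $e^{-i\pi X_b/4}$ is DPF. So is a subsequent free evolution for the time $\alpha$, since after the pulse the coupling acts as $Z_aY_b/2$. Up to a one-spin factor on the left, we arrive at $U_0D_0$, where
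\[
U_0=e^{-i\alpha Z_aY_b/2}\,e^{-i\alpha Y_aZ_b/2}.
\]
Direct multiplication gives
\begin{gather}
U_0Z_aU_0^\dagger=cZ_a+sX_aZ_b,\qquad U_0Z_bU_0^\dagger=cZ_b+sZ_aX_b,\nonumber\\
U_0Z_aZ_bU_0^\dagger=c^2Z_aZ_b+s^2Y_aY_b+sc\,(X_a+X_b).\label{ZZ}
\end{gather}
So $L(U_0)$ is spanned by $Y_a$, $Y_b$ and $X_a-X_b$. Their commutators generate all one-spin terms. Thus $U_0$ is regular, and the one-spin factor can be removed. Call this path from $1$ to $U_0D_0$ the entrance path $V(t)$. It lasts $O(\alpha)$.

Now move along the regular curve $U_0D_0e^{i\vartheta Z_aZ_b/2}$, $0\le\vartheta\le\gamma$, in $N$ equal steps. By Eq.~(\ref{ZZ}), each step has $\sum|c_{ij}|=(c^2+s^2)\gamma/N=\gamma/N$. We therefore reach $U_0D_0D$, with $D=e^{i\gamma Z_aZ_b/2}$, in the time $\gamma+O(1/N)$.

Finally, apply $k=iX_a$ and follow the reversed entrance path $kV(-t)D$. Its Hamiltonian $-kH(-t)k^\dagger$ has the correct coupling and satisfies Eq.~(\ref{three}). The path ends at $kD$. Since $L(kD)=L(k)$, DPF hard pulses lead from there to $D$. Let $N\to\infty$ and then $\alpha\to0$. $\square$

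\medskip
Theorems 1 and 2 concern conditional phase gates, in which the same target state is cyclic in both branches. They make no claim about gates built from different cyclic states in the two branches. Theorem 3 places no bound on the number or the area of the hard pulses.

In summary, when only the target spin is driven, removing the dynamical phase at every instant costs time, however strong the field. The shortest time is given for every conditional phase by Eqs.~(\ref{ivp}) and (\ref{main}), and fields of strength $\Omega$ approach it at the sharp rate $1/\Omega$. The geometric C-NOT gate needs about $2.13/J$, compared with $2.80/J$ in the corrected scheme of Wang and Matsumoto and $1.57/J$ for an ordinary gate. The cost disappears if the control spin is driven as well, or if only the total dynamical phase has to vanish.

\begin{thebibliography}{99}
\bibitem{wang} X.-B. Wang and K. Matsumoto, Phys. Rev. Lett. {\bf 87}, 097901 (2001).
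\bibitem{reply} X.-B. Wang, {\it Reply to Cen LiXiang, Li XinQi, and Yan YiJing}, arXiv preprint (September 2002).
\bibitem{cen} L.-X. Cen, X.-Q. Li, and Y.-J. Yan, quant-ph/0208119.
\bibitem{ewang} X.-B. Wang and K. Matsumoto, Phys. Rev. Lett. {\bf 88}, 179901(E) (2002).
\bibitem{ext} X.-B. Wang and K. Matsumoto, quant-ph/0108111.
\bibitem{aa} Y. Aharonov and J. Anandan, Phys. Rev. Lett. {\bf 58}, 1593 (1987).
\bibitem{du} J. Du, M. Shi, J. Wu, X. Zhou, and R. Han, quant-ph/0207022. Our $J$ is $\pi$ times the coupling constant used there and in Ref.~\cite{zhang}.
\bibitem{zhu} S.-L. Zhu and Z. D. Wang, Phys. Rev. Lett. {\bf 89}, 097902 (2002); Phys. Rev. A {\bf 67}, 022319 (2003).
\bibitem{ichi} T. Ichikawa, M. Bando, Y. Kondo, and M. Nakahara, arXiv:1204.2437.
\bibitem{gung} U. G\"ung\"ord\"u, Y. Wan, and M. Nakahara, arXiv:1307.8001.
\bibitem{zhang} X.-D. Zhang, S.-L. Zhu, L. Hu, and Z. D. Wang, quant-ph/0502090.
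\bibitem{kbg} N. Khaneja, R. Brockett, and S. J. Glaser, Phys. Rev. A {\bf 63}, 032308 (2001).
\bibitem{vhc} G. Vidal, K. Hammerer, and J. I. Cirac, Phys. Rev. Lett. {\bf 88}, 237902 (2002).
\bibitem{mont} R. Montgomery, Commun. Math. Phys. {\bf 128}, 565 (1990).
\bibitem{sonn} O. S\"onnerborn, arXiv:2404.05844; arXiv:2412.12013.
\bibitem{colm} R. K. L. Colmenar, U. G\"ung\"ord\"u, and J. P. Kestner, arXiv:2105.02882.
\bibitem{xue} Z.-Y. Xue and C.-Y. Ding, arXiv:2511.07119.
\bibitem{js} V. Jurdjevic and H. J. Sussmann, J. Differential Equations {\bf 12}, 313 (1972). We use the fact that, if a subspace generates the Lie algebra of a connected Lie group, every group element is a finite product of exponentials of elements of that subspace.
\end{thebibliography}
\end{document}
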